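\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf \underline{#1}}}

\begin{document}

\title{Paths of all lengths with equal-degree endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending the solution of a problem of Erd\H{o}s and Hajnal, we prove that for large $n$, every non-bipartite $n$-vertex graph with more than $\frac12\binom n2$ edges contains two vertices of equal degree that are joined by paths of all lengths $2,3,\dots,\lceil n/2\rceil$. The range of lengths is optimal, and for odd $n$ so is the number of edges. We also find the sharp edge bound for longer paths. For large $n$ and every odd $\ell\ge3$, this determines the unique densest $n$-vertex graph with no path of length $\ell$ between vertices of equal degree. Earlier results required $n$ to be large in terms of $\ell$.
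\end{abstract}

\section{Introduction}
Every graph on at least two vertices has a repeated degree, and one may ask how the vertices sharing a degree must be connected when the graph is dense. In the complete bipartite graph $K_{m,m+1}$, no path of odd length joins two such vertices. Erd\H{o}s and Hajnal asked whether one more edge changes this.

\begin{problem}[Erd\H{o}s--Hajnal, \cite{E91}]\label{prob:EH}
Must a graph with $2m+1$ vertices and $m^2+m+1$ edges contain a path of length three whose endpoints have equal degree?
\end{problem}

Chen and Ma \cite{CM} answered this affirmatively for $m\ge600$. They showed that $K_{m,m+1}$ is the unique extremal graph, and they proved an analogue for graphs of large even order. Liu and Zeng \cite{LZ3} settled the remaining orders.

Following \cite{CM}, let $p_\ell(n)$ be the largest number of edges in an $n$-vertex graph with no path of length $\ell$ between vertices of equal degree. Chen and Ma conjectured that $p_\ell(2m+1)=m^2+m$ for each odd $\ell\ge3$ and all large $m$. This was proved by Liu and Zeng \cite{LZ5} for $\ell=5$ and $m\ge11$, and by Zhao, Wang and Lu \cite{ZWL} for odd $\ell\ge7$ and $m$ at least a certain polynomial in $\ell$. Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz \cite{A} gave a short proof of an asymptotic version. For fixed even $\ell\ge4$ and large even $n$, Chen, Liu and Zeng \cite{CLZ} showed that the half graph is extremal. Each of these results concerns one fixed length.

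Our main theorem treats all lengths up to half the order at once.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that for $n\ge n_0$, every non-bipartite $n$-vertex graph with more than $\frac12\binom n2$ edges contains two vertices of equal degree that are joined by paths of all lengths $2,3,\dots,\lceil n/2\rceil$.
\end{theorem}

For large $n$, this improves on the above results for odd lengths in three ways. First, $n_0$ does not depend on the length, which may be as large as $\lceil n/2\rceil$. Second, a single pair of vertices serves for all lengths. Third, the edge bound is about $n/4$ lower than in Problem~\ref{prob:EH}, so all graphs that come this close to being extremal are bipartite. We show in Subsection~\ref{sub:sharp} that the range of lengths is best possible, and that the edge bound is best possible for every odd $n\geq n_0$.

Beyond length $\lceil n/2\rceil$ a different obstruction appears. For $\lceil n/2\rceil<L\le n-1$, let $B_{n,L}$ consist of two cliques of orders $L$ and $n-L+1$ that share one vertex. The cliques have different orders, so two vertices of equal degree lie in the same clique, and every path between them has length less than $L$. The number of edges of $B_{n,L}$ is
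\[
f(L)=f_n(L):=\binom L2+\binom{n-L+1}2 .
\]
This graph is familiar from Woodall's theorem on long cycles \cite{Wo}. It turns out to be extremal here as well.

\begin{theorem}\label{thm:long}
There is an integer $n_0$ such that the following holds whenever $n\ge n_0$ and $\lceil n/2\rceil<L\le n-1$. Every non-bipartite $n$-vertex graph with at least $f_n(L)$ edges, other than $B_{n,L}$, contains two vertices of equal degree that are joined by paths of all lengths $2,3,\dots,L$.
\end{theorem}

Since $p_\ell(n)=\binom n2$ for $\ell\ge n$, the two theorems determine $p_\ell(n)$ for all odd $\ell\geq 3$ when $n$ is large.

\begin{theorem}\label{thm:formula}
There is an integer $n_0$ such that the following hold for all $n\ge n_0$.
\begin{itemize}
\item[(a)] If $\ell$ is odd and $3\le\ell\le\lceil n/2\rceil$, then $p_\ell(n)=\lfloor (n^2-1)/4\rfloor$, and the unique extremal graph is $K_{\lceil n/2\rceil-1,\lfloor n/2\rfloor+1}$.
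\item[(b)] If $\lceil n/2\rceil<\ell\le n-1$, then $p_\ell(n)=\binom\ell2+\binom{n-\ell+1}2$, and the unique extremal graph is $B_{n,\ell}$.
\end{itemize}
\end{theorem}

In particular, for every large odd $\ell$, the conjectured equality $p_\ell(2m+1)=m^2+m$ holds for a positive integer $m$ if and only if $m\ge\ell-1$. Our proof uses the regularity lemma and gives no useful value of $n_0$, so it does not recover the small cases in \cite{LZ3,LZ5}.

\medskip

We prove Theorems~\ref{thm:main} and~\ref{thm:long} together in Section~2 and deduce Theorem~\ref{thm:formula} in Section~3. Section~4 contains the examples showing sharpness and two open problems.

\medskip

For a graph $G$ with vertex set $V$, we write $N(x)$ and $d(x)$ for the neighborhood and degree of a vertex $x$, and $\Delta$ for the maximum degree. Degrees always refer to the whole graph $G$ unless stated otherwise. The length of a path $Q$ is its number of edges $e(Q)$. The \emph{$5$-core} of a graph is what remains after repeatedly deleting vertices of degree at most four.

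\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:long}}
Suppose that one of the two theorems fails for arbitrarily large $n$. Call two vertices \emph{linked} if they are joined by paths of all lengths $2,\dots,L$. We obtain a sequence of pairs $(G,L)$, where $G$ is a non-bipartite graph of order $n\to\infty$ in which \emph{linked vertices have different degrees}, and one of the following holds throughout the sequence:
\begin{itemize}
\item[(I)] $L=\lceil n/2\rceil$ and $e(G)>\frac12\binom n2$;
\item[(II)] $\lceil n/2\rceil<L\le n-1$, $e(G)\ge f(L)$ and $G\not\cong B_{n,L}$.
\end{itemize}
Asymptotic notation refers to this sequence, and an $o(n)$ bound stated for all vertices of a set is uniform over that set. We pass to subsequences freely, so we may assume that any bounded ratio under consideration converges. In particular, let $L/n\to\alpha\in[\frac12,1]$.

Put $\varphi(x)=\frac12\big(x^2+(1-x)^2\big)$. We have
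\begin{equation}\label{eq:f}
f(\lceil n/2\rceil)=\lfloor n^2/4\rfloor\qquad\text{and}\qquad f(t+1)-f(t)=2t-n .
\end{equation}
Thus in both (I) and (II),
\begin{equation}\label{eq:e}
e(G)>\tfrac12\tbinom n2,\qquad e(G)>f(L)-\tfrac n4,\qquad e(G)\ge(\varphi(\alpha)-o(1))n^2 .
\end{equation}
We often use the pigeonhole principle in the following form: if $\Omega(n)$ vertices have their degrees in an interval of length $o(n)$, then five of them have the same degree.

Call an edge $ab$ \emph{flexible} if, for every odd $t\le L$ and every set $Z\subseteq V\setminus\{a,b\}$ with $|Z|\le5$, the graph $G-Z$ contains an $a$--$b$ path of length $t$. Replacing a flexible edge by such a path gives the following fact.
\begin{itemize}
\item[$(\ast)$] If a $u$--$v$ path of length $p\le6$ contains a flexible edge, then $u$ and $v$ are joined by paths of all lengths $p,p+2,p+4,\dots$ not exceeding $L$.
\end{itemize}
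The plan is to show that either $G$ has a large part in which almost all edges are flexible, or $G$ is close to one of two specific graphs (Lemma~\ref{lem:structure}). In the first case only short paths matter, by $(\ast)$, and we reach a contradiction by counting degrees. In the other cases we construct the long paths directly.

\step{The global structure of $G$.}
The first lemma uses the connected matching method of \L uczak \cite{L}.

\begin{lemma}\label{lem:structure}
One of the following holds.
\begin{itemize}
\item[(A)] There is a set $K\subseteq V$ with $|K|\ge n/2$ such that all but $o(n^2)$ of the edges meeting $K$ lie inside $K$ and are flexible.
\item[(B)] $G$ differs in $o(n^2)$ edges from a disjoint union of two cliques of orders $\alpha n+o(n)$ and $(1-\alpha)n+o(n)$.
\item[(C)] $\alpha=2/3$, and $G$ differs in $o(n^2)$ edges from the graph formed by all pairs that meet some set of $n/3+o(n)$ vertices.
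\end{itemize}
\end{lemma}

\begin{proof}
Apply the regularity lemma \cite{Sz} with $\eps=\eps(n)$ tending to zero slowly enough. It gives disjoint clusters $V_1,\dots,V_k$ of a common size $h$, where $1/\eps\le k\le\log n$, which cover all but $\eps n$ vertices, and all but $\eps k^2$ pairs of clusters are $\eps$-regular. Let $\delta=\sqrt\eps$. Let $\Gamma$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge if $(V_i,V_j)$ is $\eps$-regular with density at least $\delta$. All but $o(n^2)$ edges of $G$ lie in such pairs, so $e(\Gamma)\ge(\varphi(\alpha)-o(1))k^2$. Regularity gives the following for $ij\in E(\Gamma)$:
\begin{equation}\label{eq:reg}
\begin{gathered}
\text{if $U\subseteq V_j$ and $|U|\ge\eps h$, then at most $\eps h$ vertices of $V_i$}\\
\text{have fewer than $(\delta-\eps)|U|$ neighbors in $U$.}
\end{gathered}
\end{equation}
Let $C$ be a largest component of $\Gamma$, let $\nu$ be its matching number, and let $K$ be the union of its clusters. Write $|C|=(c+o(1))k$ and $2\nu=(\mu+o(1))k$. As $e(\Gamma)\le|C|k/2$, we have $c\ge2\varphi(\alpha)\ge\frac12$.

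\medskip
{\bf Case 1}: $\mu>\alpha$.

We prove (A). Clearly $|K|\ge n/2$. Consider an edge $ab$ with $a\in V_i$, $b\in V_j$ and $ij\in E(C)$, such that $a$ has at least $\delta h/2$ neighbors in $V_j$ and $b$ has at least $\delta h/2$ neighbors in $V_i$. By \eqref{eq:reg}, all but $o(n^2)$ edges meeting $K$ are of this kind. It suffices to show that $ab$ is flexible. Let $t$ be odd with $3\le t\le L$, and let $Z$ be as in the definition.

First we choose a walk $i_0i_1\dots i_t$ in $C$ with $i_0=i_{t-1}=i$ and $i_1=i_t=j$. If $t\le2k$, we alternate between $i$ and $j$. Otherwise we start from the walk $ijij$ and insert at $i_1$ a closed walk that traverses each edge of a spanning tree of $C$ twice. We then reach length $t$ by inserting back-and-forth steps along the edges of a maximum matching of $C$, spread as evenly as possible. In either case each vertex of $C$ is visited at most $L/(2\nu)+O(k)\le(1-\gamma)h$ times, where $\gamma=\frac12(1-\alpha/\mu)>0$.

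Reserve a set $W$ of $\lfloor\delta h/3\rfloor$ neighbors of $b$ in $V_i\setminus(Z\cup\{a\})$. Call a vertex \emph{free} if it is outside $Z\cup W\cup\{a,b\}$ and has not yet been chosen. Starting from $x_0=a$, for $s=1,\dots,t-2$ we choose a free neighbor $x_s\in V_{i_s}$ of $x_{s-1}$ that has at least $(\delta-\eps)|U_s|$ neighbors in $U_s$. Here $U_s$ is the set of free vertices of $V_{i_{s+1}}$ if $s<t-2$, and $U_{t-2}=W$.

Each cluster always has at least $\gamma h/2$ free vertices. Hence $x_{s-1}$ has at least $(\delta-\eps)\gamma h/2>\eps h$ free neighbors in $V_{i_s}$; for $s=1$ this follows from the choice of $a$. By \eqref{eq:reg}, a suitable $x_s$ exists. Finally, let $x_{t-1}\in W$ be a neighbor of $x_{t-2}$. Then $ax_1\dots x_{t-1}b$ is the required path.

\medskip
{\bf Case 2}: $c\le\alpha$.

Only $o(n^2)$ edges leave $K$, so $e(G)\le(\varphi(c)+o(1))n^2$. Since $\varphi$ is strictly increasing on $[\frac12,1]$, it follows from \eqref{eq:e} that $c=\alpha$ and that $K$ and $V\setminus K$ each miss $o(n^2)$ edges. This is (B).

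\medskip
{\bf Case 3}: $\mu\le\alpha<c$.

By the Tutte--Berge formula \cite{Be}, there is a set $U\subseteq V(C)$ such that $\nu=|U|+\sum_H\lfloor|H|/2\rfloor$, where $H$ runs over the components of $C-U$. Write $|U|=(s+o(1))k$, so that $0\le s\le\alpha/2$. As $\sum_H(|H|-1)\le2\nu-2|U|$, the graph $C-U$ has at most $\binom{2\nu-2|U|+1}2$ edges. Counting the edges of $\Gamma$ that meet $U$, lie in $C-U$, or lie outside $C$, we get
\[
\varphi(\alpha)\le g(s,c):=sc-\tfrac12s^2+\tfrac12(\alpha-2s)^2+\tfrac12(1-c)^2 .
\]
On $[0,\alpha/2]\times[\alpha,1]$ the function $g$ is strictly convex in each variable, so its maximum is attained only at corners. The values of $\varphi(\alpha)-g$ at $(0,\alpha)$, $(0,1)$, $(\alpha/2,\alpha)$ and $(\alpha/2,1)$ are, respectively,
\[
0,\qquad \tfrac12(1-\alpha)^2,\qquad \tfrac18\alpha^2,\qquad \tfrac18(2-3\alpha)^2 .
\]
Since $\alpha<c\le1$, we must have $\alpha=2/3$ and $(s,c)=(1/3,1)$. So all but $o(n^2)$ edges of $G$ meet the union of the clusters in $U$, which has $n/3+o(n)$ vertices. The number of pairs meeting this union is $(\frac5{18}+o(1))n^2$, and $\varphi(2/3)=\frac5{18}$. Now \eqref{eq:e} gives (C).
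\end{proof}

\step{Graphs with many flexible edges.}
In the next four lemmas we assume (A) and derive a contradiction. Let $|K|/n\to\kappa$. If $\kappa=1$, we may and do take $K=V$. Let $F$ be the graph formed by the flexible edges inside $K$. All but $o(n)$ vertices of $K$ are incident with only $o(n)$ edges outside $F$, and we call these vertices \emph{typical}.

Choose a vertex $w\in V$ with the largest number of neighbors in $K$. Put $A=N(w)\cap K$ and $D=K\setminus A$, and let $|A|/n\to\rho$. Let $A'$ be the vertex set of the $5$-core of $F[A]$, and define
\[
X=\{x\in A: |N(x)\cap A'|\ge3\},\qquad S=\{x\in A: N(x)\cap X\ne\emptyset\}.
\]
Then $A'\subseteq X\subseteq S\subseteq A$. The idea of finding distinct degrees in the neighborhood of a vertex of maximum degree comes from \cite{CM}. Cores were used for this problem in \cite{ZWL,CLZ}, and a degree count similar to that in Lemma~\ref{lem:count} appears in \cite{A}.

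\begin{lemma}\label{lem:distinct}
The vertices of $S$ have pairwise distinct degrees.
\end{lemma}

\begin{proof}
Let $u,v\in S$ be distinct. We may assume that $u$ has a neighbor $x\in X\setminus\{v\}$. Indeed, otherwise $v\in X$, so $v$ has a neighbor in $A'\setminus\{u\}$ and we interchange $u$ and $v$. Choose a neighbor $y\in A'\setminus\{u,v\}$ of $x$. As $F[A']$ has minimum degree at least five, it contains a path $yzz'$ avoiding $u,v,x$. The paths
\[
uwv,\qquad uxwv,\qquad uxywv,\qquad uxyzwv,\qquad uxyzz'wv
\]
have lengths $2,\dots,6$, and the last two contain the flexible edge $yz$. By $(\ast)$, $u$ and $v$ are linked.
\end{proof}

\begin{lemma}\label{lem:count}
We have $K=V$, and $\rho\in\{\frac12,1\}$. Moreover, if $\rho=1$, then $|A'|=n-o(n)$.
\end{lemma}

\begin{proof}
By the choice of $w$, every typical vertex has degree at most $\rho n+o(n)$. Hence
\begin{equation}\label{eq:D}
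\sum_{x\in D}d(x)\le\big(\rho(\kappa-\rho)+o(1)\big)n^2 .
\end{equation}
At most $4n$ edges of $F[A]$ meet $A\setminus A'$, so
\begin{equation}\label{eq:outside}
\sum_{x\in A\setminus A'}d(x)\le|A\setminus A'|\,|D|+o(n^2).
\end{equation}
The typical vertices of $A'$ have distinct degrees by Lemma~\ref{lem:distinct}, and each of these degrees exceeds $|D|$ by at most $(2\rho-\kappa)n+o(n)$. With \eqref{eq:outside}, this gives
\begin{equation}\label{eq:A}
\sum_{x\in A}d(x)\le\Big(\rho(\kappa-\rho)+\tfrac12\max\{2\rho-\kappa,0\}^2+o(1)\Big)n^2 .
\end{equation}
Since $2\rho(\kappa-\rho)+\frac12(2\rho-\kappa)^2=\frac12\kappa^2$, adding \eqref{eq:D} and \eqref{eq:A} shows that the degrees in $K$ sum to at most $(\frac12\kappa^2+o(1))n^2$. By \eqref{eq:e},
\[
\tfrac14\le\tfrac14\kappa^2+\tfrac12(1-\kappa)^2 .
\]
For $\kappa\in[\frac12,1]$ this forces $\kappa=1$, so $K=V$. Therefore $\Delta=|A|$ and $\rho\ge\frac12$, and both \eqref{eq:D} and \eqref{eq:A} are equalities up to $o(n^2)$.

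Suppose that $\frac12<\rho<1$. Then $|D|=\Omega(n)$, and all but $o(n)$ vertices of $D$ have degree $\rho n+o(n)$. Choose two typical vertices $u,v$ among them with $d(u)=d(v)$. They have a common neighbor in $F$, so by $(\ast)$ they are joined by paths of all even lengths up to $L$. As they are not linked, $(\ast)$ shows that there is no path $uxyv$ with $ux\in E(F)$. Thus each of the $\rho n-o(n)$ vertices in $N_F(u)\setminus\{v\}$ has no neighbor in $N(v)\setminus\{u\}$, and so has degree at most $(1-\rho)n+o(n)$. All other vertices have degree at most $\Delta$. It follows that $2e(G)\le(2\rho(1-\rho)+o(1))n^2$, contrary to \eqref{eq:e}.

Finally, let $\rho=1$. By \eqref{eq:D} and \eqref{eq:outside}, the degrees in $A'$ sum to $n^2/2-o(n^2)$. As they are distinct, their sum is at most $\binom n2-\binom{n-|A'|}2$. Hence $|A'|=n-o(n)$.
\end{proof}

For $\rho=\frac12$ we use an edge that lies in many triangles, as in \cite{CM}. We need two classical results.

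\begin{theorem}[Erd\H{o}s \cite{E62}]\label{thm:erdos}
A non-bipartite graph with $n$ vertices and more than $(n-1)^2/4+1$ edges contains a triangle.
\end{theorem}

\begin{theorem}[Edwards; Khad\v{z}iivanov and Nikiforov; see \cite{BN}]\label{thm:book}
A graph with $n$ vertices and more than $n^2/4$ edges has an edge that lies in at least $n/6$ triangles.
\end{theorem}

\begin{lemma}\label{lem:half}
We have $\rho\ne\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:e} and Theorem~\ref{thm:erdos}, $G$ has a triangle. If the degrees of its vertices sum to at least $9n/8$, then by inclusion--exclusion one of its edges lies in at least $n/24$ triangles. Otherwise, deleting its vertices leaves more than $n^2/4-11n/8>(n-3)^2/4$ edges, and Theorem~\ref{thm:book} applies. In either case some edge $xy$ lies in at least $n/24$ triangles.

Suppose that $\rho=\frac12$. Then $\Delta=n/2+o(n)$, so all but $o(n)$ vertices have degree $n/2+o(n)$ by \eqref{eq:e}. Hence $N(x)\cap N(y)$ contains five typical vertices of the same degree $n/2+o(n)$. Their degrees in $F$ sum to $5n/2-o(n)$. So some vertex $z$, different from these five and from $x$ and $y$, is adjacent in $F$ to three of them, say $u,v,v'$. The paths $uzv$, $uxyv$ and $uxyv'zv$ have lengths $2$, $3$ and $5$, and the first and last contain the flexible edge $zv$. By $(\ast)$, $u$ and $v$ are linked, a contradiction.
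\end{proof}

\begin{lemma}\label{lem:one}
We have $\rho\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\rho=1$, so that $|A'|=n-o(n)$. Let $T$ be the set of vertices of degree at least $4n/5$. Note that $w\in T$.

We first show that any two vertices $u,v\in T$ are linked. The set $W=N(u)\cap N(v)$ has at least $3n/5$ vertices. By Lemma~\ref{lem:distinct}, at most $n/2+o(n)$ vertices of $G$ have degree at most $n/2$. So $W$ contains a typical vertex $y$ with $d(y)>n/2$, and $y$ has two neighbors $x,z\in W$ in $F$. Now the paths $uyv$, $uxyv$ and $uxyzv$ show by $(\ast)$ that $u$ and $v$ are linked. Together with Lemma~\ref{lem:distinct}, this shows that all vertices of $S\cup T$ have distinct degrees.

Put $R=A\setminus S$, $r=|R|$ and $j=|D|=n-\Delta$. Then $r=o(n)$ and $1\le j=o(n)$. Let
\[
q=\max\{j-1,\ r-j\}.
\]
If $q=0$, then $j=1$ and $r\le1$. In that case $S\cup\{w\}$ has at least $n-1$ vertices, whose degrees are distinct and lie in $\{2,\dots,n-1\}$. This is impossible, so $q\ge1$.

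We claim that at least $q$ of the integers between $n-\max\{j,r\}$ and $n-1$ are not degrees of $G$. This is clear if $q=j-1$, as $\Delta=n-j$. Suppose that $q=r-j$. A vertex of $A\setminus X$ has at most two neighbors in $A'$, and so has degree $o(n)$. A vertex of $X$ has no neighbor in $R$, and so has degree at most $n-1-r$. Thus the $r$ values $n-r,\dots,n-1$ can be attained only by the $j$ vertices of $D$, and the claim follows.

Every vertex outside $S\cup T$ either lies in $R\subseteq A\setminus X$ and has degree $o(n)$, or lies in $D\setminus\{w\}$ and has degree less than $4n/5$. Using $j-1\le q$ and $r\le2q+1\le3q$, we obtain
\[
2e(G)\le\binom n2-q\big(n-o(n)\big)+\frac{4n}5(j-1)+r\cdot o(n)\le\binom n2-q\Big(\frac n5-o(n)\Big).
\]
This contradicts \eqref{eq:e}.
\end{proof}

Lemmas~\ref{lem:count}, \ref{lem:half} and~\ref{lem:one} together rule out (A). The notation introduced for that case is no longer in force.

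\step{Graphs close to two cliques.}
Assume (B). Discarding $o(n)$ vertices, we obtain disjoint sets $X_0$ and $Y_0$ of sizes $\alpha n+o(n)$ and $(1-\alpha)n+o(n)$ with the following property: every vertex of either set is adjacent to all but $o(n)$ vertices of that set and to only $o(n)$ other vertices. Let $\eta=(1-\alpha)/4$ if $\alpha<1$, and $\eta=1/10$ if $\alpha=1$. Let $X$ be the set of vertices with at least $\eta n$ neighbors in $X_0$. Then $X_0\subseteq X$ and $|X\setminus X_0|=o(n)$.

\begin{theorem}[Williamson \cite{Wi}]\label{thm:pan}
In a graph with $t\ge4$ vertices and minimum degree at least $(t+2)/2$, any two vertices are joined by paths of all lengths $2,\dots,t-1$.
\end{theorem}

\begin{lemma}\label{lem:absorb}
Let $P$ be a union of $o(n)$ vertex-disjoint paths, possibly single vertices, whose ends all lie in $X$. If $|V(P)\cap X_0|=o(n)$ and $|V(P)|\le\frac23|X_0|$, then $|X_0\cup V(P)|\le L$. In particular, $|X|\le L$.
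\end{lemma}

\begin{proof}
Suppose that $|X_0\cup V(P)|>L$. Choose $u,v\in X_0\setminus V(P)$ of equal degree. By Theorem~\ref{thm:pan} applied to $G[X_0]$, they are joined by paths of all lengths $2,\dots,|X_0|-1$.

Any two vertices of $X$ are joined by a path of length three whose interior lies in $X_0$ and avoids any prescribed $o(n)$ vertices. Using such connections, we build a path $Q\supseteq P$ from $u$ to some $u'\in X_0$ that avoids $v$, has $o(n)$ vertices in $X_0$, and has length at most $\frac23|X_0|+o(n)$. Now apply Theorem~\ref{thm:pan} to $u'$ and $v$ in the graph induced by $(X_0\setminus V(Q))\cup\{u'\}$. This extends $Q$ to $u$--$v$ paths of all lengths from $e(Q)+2$ to $|X_0\cup V(Q)|-1\ge L$. So $u$ and $v$ are linked, a contradiction.

For the last assertion, take the vertices of $X\setminus X_0$ as the paths.
\end{proof}

\begin{lemma}\label{lem:B}
Alternative (B) does not hold.
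\end{lemma}

\begin{proof}
We distinguish whether the second clique has linear size.

\medskip
{\bf Case 1}: $\alpha=1$.

Here (II) holds. Put $Y=V\setminus X$ and $j=L-|X|\ge0$, and note that $1\le|Y|=o(n)$. An \emph{ear} is a path with two distinct ends in $X$ and a non-empty interior in $Y$. Let $Z$ be the vertex set of a maximal family of vertex-disjoint ears. Lemma~\ref{lem:absorb}, applied to these ears and the remaining vertices of $X\setminus X_0$, gives $|Z\cap Y|\le j$. Hence $|Z\cap X|\le2j$. Vertices of $Y$ have degree at most $n/10+o(n)$, so the number of edges meeting both $Y$ and $Z$ is at most $j(n/10+o(n))+2j|Y|\le jn/5$.

By maximality, each component $H$ of $G[Y\setminus Z]$ has at most one neighbor in $X\setminus Z$. So at most $\sum_H\binom{|H|+1}2\le\binom{|Y|+1}2$ edges meet $Y$ and avoid $Z$. By \eqref{eq:f},
\[
e(G)\le f(|X|)+jn/5\le f(L)-j\big(n-o(n)\big)+jn/5 .
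\]
Thus $j=0$ and $Z=\emptyset$, and all our estimates are equalities. This means that $X$ is a clique of order $L$, and that $Y$ together with one vertex of $X$ is a clique containing all remaining edges. So $G\cong B_{n,L}$, a contradiction.

\medskip
{\bf Case 2}: $\alpha<1$.

Suppose that there are two vertex-disjoint paths from $X_0$ to $Y_0$. We may take their interiors outside $X_0\cup Y_0$, so they have $o(n)$ vertices. By Theorem~\ref{thm:pan}, their ends in $Y_0$ are joined by a path of length $\lfloor|Y_0|/2\rfloor$ in $G[Y_0]$. The resulting path $P$ has both ends in $X_0$, and $|X_0\cup V(P)|=\alpha n+(1-\alpha)n/2+o(n)>L$. This contradicts Lemma~\ref{lem:absorb}.

By Menger's theorem, we can therefore write $V=X'\cup Y'$, where $X_0\subseteq X'$, $Y_0\subseteq Y'$, $X'\cap Y'=\{z\}$, and every edge lies inside $X'$ or inside $Y'$. We may assume that $t:=|X'|\ge|Y'|$. This is automatic if $\alpha>\frac12$, and if $\alpha=\frac12$ we may interchange $X_0$ and $Y_0$ at the outset. Then $t\ge(n+1)/2$, $t=\alpha n+o(n)$ and $e(G)\le f(t)$.

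\medskip
{\bf Subcase 1}: $t>L$.
Put $s=t-L$. As $|X|\le L$, at least $s$ vertices of $X'$ lie outside $X$. Each of them is non-adjacent to at least $(\alpha-\eta-o(1))n$ vertices of $X_0$. Also $f(t)\le f(L)+s(2t-n)$ by \eqref{eq:f}. Therefore
\[
e(G)\le f(t)-s(\alpha-\eta-o(1))n\le f(L)-s\Big(\tfrac34(1-\alpha)-o(1)\Big)n .
\]
This contradicts (II). In (I) we have $\alpha=\frac12$, so it gives $e(G)\le f(L)-(\frac38-o(1))n$, contrary to \eqref{eq:e}.

\medskip
{\bf Subcase 2}: $t\le L$.
By \eqref{eq:f}, $f$ is strictly increasing on the integers that are at least $(n+1)/2$. So in (II) we get $t=L$ and $G\cong B_{n,L}$, a contradiction.

In (I) we must have $n=2m+1$ and $|X'|=|Y'|=L=m+1$. Since $e(G)>m^2+m/2$, the graphs $G[X']$ and $G[Y']$ together miss fewer than $m/2$ edges. Hence there are $u\in X'\setminus\{z\}$ and $v\in Y'\setminus\{z\}$ incident with no missing edge. Both have degree $m$ and are adjacent to $z$. One of the two graphs, say $G[X']$, misses fewer than $m/4$ edges. By Theorem~\ref{thm:pan}, it contains $u$--$z$ paths of all lengths $1,\dots,m$. Appending the edge $zv$ shows that $u$ and $v$ are linked, a contradiction.
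\end{proof}

\step{Graphs close to a complete split graph.}
One alternative of Lemma~\ref{lem:structure} remains.

\begin{lemma}\label{lem:C}
Alternative (C) does not hold.
\end{lemma}

\begin{proof}
Assume (C). Then $\alpha=2/3$, so (II) holds. Discarding $o(n)$ vertices, we obtain disjoint sets $X_0$ and $Y_0$ of sizes $n/3+o(n)$ and $2n/3+o(n)$ with the following properties. Every vertex of $X_0$ has degree $n-o(n)$. Every vertex of $Y_0$ is adjacent to all but $o(n)$ vertices of $X_0$ and to only $o(n)$ other vertices.

Let $X$ be the set of vertices with at least $n/100$ neighbors in $Y_0$. Let $Y$ be the set of vertices outside $X$ with at least $n/100$ neighbors in $X_0$. Then $X_0\subseteq X$ and $Y_0\subseteq Y$. Put $k=|X|=n/3+o(n)$ and $j=L-2k=o(n)$.

We first record how to connect two vertices $y,y'\in Y_0$. Let $X_1\subseteq X_0$ and $Y_1\subseteq Y_0$ be obtained by omitting $o(n)$ vertices. Then
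\begin{equation}\label{eq:split}
\text{there are $y$--$y'$ paths of all lengths $2,\dots,2|X_1|$ with interior in $X_1\cup Y_1$.}
\end{equation}
Length two is clear. For $2\le i\le|X_1|$, choose distinct $x_1,\dots,x_i\in X_1$ such that $yx_1$, $x_1x_2$ and $x_iy'$ are edges. Any two of them have $2n/3-o(n)$ common neighbors in $Y_1$. Joining consecutive ones greedily through such neighbors gives a path of length $2i$. Using the edge $x_1x_2$ for the first connection instead gives length $2i-1$.

We claim that $j\ge1$ and that $G[Y]$ has no matching with $j$ edges. Otherwise, let $M$ be a matching in $G[Y]$ with $\max\{j,0\}$ edges, and choose $u,v\in Y_0\setminus V(M)$ of equal degree. Starting at $u$, we greedily build a path $Q$ that avoids $v$ and contains every vertex of $X\setminus X_0$ and every edge of $M$. If the current end is $y\in Y_0$, we add a vertex $x\in X\setminus X_0$ by a segment $yx'y'xy''$, and we add an edge $ab\in M$ by a segment $yx'abx''y'$. Here $x',x''\in X_0$ and $y',y''\in Y_0$ are new vertices outside $V(M)\cup\{v\}$. They exist by the definitions of $X$ and $Y$, because only $o(n)$ vertices are used in total.

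The path $Q$ ends at some $u'\in Y_0$, and $e(Q)=2|V(Q)\cap X|+|M|=o(n)$. Apply \eqref{eq:split} to $u',v$ with $X_1=X\setminus V(Q)$ and $Y_1=Y_0\setminus V(Q)$. This gives $u$--$v$ paths of all lengths from $e(Q)+2$ to $2k+|M|\ge L$. Applying \eqref{eq:split} to $u,v$ gives the shorter lengths. So $u$ and $v$ are linked, and this contradiction proves the claim.

The graph $G[Y]$ has maximum degree at most $n/100+o(n)$. By the claim, its edges are covered by at most $2(j-1)$ vertices, so it has at most $(j-1)n/10$ edges. Vertices outside $X\cup Y$ have degree at most $n/50+o(n)<k$. Hence
\[
e(G)\le\binom k2+k(n-k)+\frac{(j-1)n}{10}.
\]
On the other hand, a direct calculation gives
\[
f(2k+1)=\binom k2+k(n-k)+k+\frac{(n-3k)(n-3k-1)}2>\binom k2+k(n-k),
\]
and $f(L)\ge f(2k+1)+(j-1)(n/3-o(n))$ by \eqref{eq:f}. Thus $e(G)<f(L)$, contrary to (II).
\end{proof}

All three alternatives of Lemma~\ref{lem:structure} have now been excluded. Theorems~\ref{thm:main} and~\ref{thm:long} follow. \qed

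\section{Proof of Theorem~\ref{thm:formula}}
The graphs named in the theorem have the stated numbers of edges and contain no path of length $\ell$ between vertices of equal degree. Let $n$ be large, and let $G$ be any $n$-vertex graph without such a path that has at least the stated number of edges.

In (a), we have $e(G)\ge\lfloor(n^2-1)/4\rfloor>\frac12\binom n2$, so $G$ is bipartite by Theorem~\ref{thm:main}. If $n=2m+1$, the edge count forces $G\cong K_{m,m+1}$. If $n=2m$, then $G$ is $K_{m-1,m+1}$, $K_{m,m}$, or $K_{m,m}$ with one edge deleted. The last two graphs contain a copy of $K_{m-1,m-1}$ whose vertices all have degree $m$ in $G$. This copy contains a path of length $\ell\le m$, so $G\cong K_{m-1,m+1}$.

In (b), Theorem~\ref{thm:long} shows that $G\cong B_{n,\ell}$ or $G$ is bipartite. In the latter case $f(\ell)\le\lfloor n^2/4\rfloor$. By \eqref{eq:f}, this forces $n=2m$, $\ell=m+1$ and $G\cong K_{m,m}$. But $K_{m,m}$ is regular and contains a path of length $m+1$, a contradiction. \qed

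\section{Discussion and open problems}
We first check that Theorem~\ref{thm:main} is sharp, and then describe what remains open about $p_\ell(n)$.

\subsection{On the sharpness of Theorem~\ref{thm:main}}\label{sub:sharp}
Bipartite graphs must be excluded, as no two of their vertices are joined by paths of both parities. Length one cannot be added, as a complete multipartite graph with parts of distinct sizes shows. Length $\lceil n/2\rceil+1$ cannot be added either, because $B_{n,\lceil n/2\rceil+1}$ has at least $n^2/4$ edges. For $n=2m+1$ this graph has exactly $m^2+m+1$ edges, the number in Problem~\ref{prob:EH}.

For the edge bound, let $n=2m+1$ with $m\ge2$, and take two copies of $K_{m+1}$ sharing a vertex $z$. From one copy, delete a matching with $\lceil m/2\rceil$ edges that covers all its vertices other than possibly $z$. The resulting graph is non-bipartite and has
\[
m^2+\lfloor m/2\rfloor=\Big\lfloor\tfrac12\tbinom n2\Big\rfloor
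\]
edges. The vertices other than $z$ have degree $m$ in one copy and $m-1$ in the other, and $d(z)>m$. So vertices of equal degree lie in the same copy, and no path of length $m+1=\lceil n/2\rceil$ joins them.

\subsection{Problems on small orders and on even lengths}
For odd $\ell\ge3$, Theorem~\ref{thm:formula} leaves the value of $p_\ell(n)$ undetermined for only finitely many pairs $(\ell,n)$. We have not been able to settle these pairs.

\begin{problem}
Do the formulas for $p_\ell(n)$ in Theorem~\ref{thm:formula} hold for all $n>\ell\ge3$?
\end{problem}

For $\ell=3$, part (a) covers exactly the orders $n\ge5$, and the formula holds there by \cite{LZ3}.

For even $\ell$, the half graph gives $p_\ell(n)\ge(\frac18-o(1))n^2$, which is tight when $\ell$ is fixed \cite{CLZ}. If $\ell\ge(\frac14+\eps)n$ for a fixed $\eps>0$, a disjoint union of cliques of order at most $\ell$ has more edges for large $n$. Theorem~\ref{thm:formula} settles the range $\ell>\lceil n/2\rceil$, which leaves the following.

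\begin{problem}
Determine $p_\ell(n)$ for even $\ell\le\lceil n/2\rceil$ when $\ell$ grows linearly with $n$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{A} Y. Attwa, M. Az\'ocar Carvajal, S. Boyadzhiyska, T. Pierron and A. Taraz, The density of graphs with no $\ell$-path connecting equal-degree vertices: a short proof, arXiv:2605.09798.
\bibitem{Be} C. Berge, Sur le couplage maximum d'un graphe, \emph{C. R. Acad. Sci. Paris} 247 (1958), 258--259.
\bibitem{BN} B. Bollob\'as and V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005), 259--270.
\bibitem{CLZ} K. Chen, Z. Liu and Q. Zeng, Paths of even length with equal-degree endpoints, arXiv:2607.04368.
\bibitem{CM} K. Chen and J. Ma, A problem of Erd\H{o}s and Hajnal on paths with equal-degree endpoints, \emph{J. Combin. Theory Ser. B} 179 (2026), 1--18.
\bibitem{E62} P. Erd\H{o}s, On a theorem of Rademacher--Tur\'an, \emph{Illinois J. Math.} 6 (1962), 122--127.
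\bibitem{E91} P. Erd\H{o}s, Problems and results in combinatorial analysis and combinatorial number theory, in \emph{Graph Theory, Combinatorics, and Applications}, Vol.~1, Wiley, 1991, 397--406.
\bibitem{LZ3} Z. Liu and Q. Zeng, A complement of the Erd\H{o}s--Hajnal problem on paths with equal-degree endpoints, arXiv:2505.00523.
\bibitem{LZ5} Z. Liu and Q. Zeng, Paths of length five with equal-degree endpoints, arXiv:2604.11664.
\bibitem{L} T. \L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.
\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978, 399--401.
\bibitem{Wi} J. E. Williamson, Panconnected graphs II, \emph{Period. Math. Hungar.} 8 (1977), 105--116.
\bibitem{Wo} D. R. Woodall, Sufficient conditions for circuits in graphs, \emph{Proc. London Math. Soc.} (3) 24 (1972), 739--755.
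\bibitem{ZWL} X. Zhao, Y. Wang and M. Lu, A generalization of Erd\H{o}s--Hajnal problem on paths with equal-degree endpoints, arXiv:2605.03825.
\end{thebibliography}

\end{document}
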